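\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\CC}{\mathcal C}
\newcommand{\mrd}{\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A short proof of the 3D abelian Yang--Mills scaling limit]{A short proof of the scaling limit of the 3D abelian Yang--Mills Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chevyrev, Qu and Shen showed that the Langevin dynamics of $U(1)$ lattice Yang--Mills theory on the three-dimensional torus converge, at weak coupling and in the DeTurck gauge, to the one-form stochastic heat equation. We give a short, self-contained proof of their theorem. After a cutoff, the difference between the nonlinear and the linear dynamics is an odd function of the linear dynamics with a small Lipschitz constant, and Gaussian concentration makes it vanish. No Wiener chaos expansion or renormalization is needed, and the nonlinearity is never estimated in a H\"older space. The proof uses four derivatives of the plaquette action instead of six.

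\smallskip
\noindent\textit{MSC 2020 classification:} 60H15 (Primary), 60E15, 81T13, 81T27 (Secondary)
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof that the Langevin dynamics of the three-dimensional $U(1)$ lattice Yang--Mills models have a Gaussian scaling limit. An abelian connection in the continuum is a real $1$-form $A$, with action $\frac12\int|\mrd A|^2$. Once the DeTurck gauge-fixing term is added, its Langevin equation is the stochastic heat equation $\partial_tA=\Delta A+\xi$.

On a lattice, a connection assigns an angle $\vartheta(e)$ to each edge. The action is a sum over plaquettes $p$ of $h(\vartheta(\partial p))$, where $h$ is even and $2\pi$-periodic. The usual choices are the Wilson action $h(z)=1-\cos z$, the Manton action $h(z)=\frac12\operatorname{dist}(z,2\pi\Z)^2$, and the Villain action, which comes from the heat kernel on the circle. The lattice dynamics are therefore nonlinear. The question is whether the nonlinearity disappears when the mesh $\e$ tends to zero, with inverse coupling $\e^{-1}$ and $\vartheta=\e\theta$.

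A Gaussian limit for the equilibrium theory under this scaling goes back to Gross \cite{Gross}. The continuum Langevin dynamics for general compact groups were constructed in two and three dimensions in \cite{CCHS2,CCHS3}. Two-dimensional lattice dynamics were shown to converge in \cite{Shen} for the abelian Higgs model and in \cite{CS} for a large class of pure gauge models. The three-dimensional abelian case was settled by Chevyrev, Qu and Shen \cite{CQS}, whose proof is the only earlier one we know.

That proof expands the nonlinearity into a cubic term and a quintic error. It then expands both in powers of the stochastic convolution, the initial data and a remainder, and estimates the mixed products with time weights. The purely stochastic cube is treated by Wiener chaos decomposition, with covariance and time-increment bounds for each chaos. A stopping-time bootstrap controls the remainder.

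We replace these steps by one Lipschitz estimate. Fix a suitable $a\in(\frac12,\frac23)$ and cut off the nonlinearity beyond fields of size $\e^{-a}$. The solution then has the form $\Psi^\e+V(\mrd_\e\Psi^\e)$, where $\Psi^\e$ solves the linear equation and $V$ is a deterministic odd map. Up to logarithms, the argument is as follows.
\begin{itemize}
\item The map $V$ has Lipschitz constant $\e^{2-2a}$ from $L^2_tL^\infty_x$ to $L^\infty_tL^\infty_x$.
\item The initial condition changes $\mrd_\e\Psi^\e$ by at most $\e^{-a}$ in $L^2_tL^\infty_x$. Its effect on the remainder is thus at most $\e^{2-3a}$.
\item With zero initial condition, the remainder is odd in the noise and so has mean zero. A unit $L^2$ shift of the noise changes $\mrd_\e\Psi^\e$ by at most $\e^{-1/2}$. By Gaussian concentration, the remainder has size at most $\e^{3/2-2a}$.
\end{itemize}
Both contributions vanish, and it only remains to pass to the limit in the linear equation. We do this too in full. No result of \cite{CQS} is used.

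Several ingredients are borrowed. From \cite{CQS} we keep the Da Prato--Debussche decomposition \cite{DPD}, the device of modifying the nonlinearity in a region that the solution does not visit, and the plan of smoothing the linear solution before letting $\e\to0$. Concentration for a diffusion through Lipschitz dependence on the noise is a known technique; see \cite{DGW,Riedel}. Armstrong and Dario \cite{AD} use concentration inequalities for the Langevin dynamics of gradient interface models, which have a similar divergence form. For singular SPDEs, Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} replace diagrammatic estimates by control of the mean and of the derivative with respect to the noise. What we add is the observation that here a suitable cutoff lets this principle be applied directly to the whole remainder, using the same estimate that handles the initial data.

\section{Main result}

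\subsection{Notation}

Let $\T^3=\R^3/\Z^3$, and let $\T^3_\e\subset\T^3$ be the lattice of mesh $\e=2^{-N}$. A $1$-form is a triple $(\theta_j)_{j=1}^3$ of functions on $\T^3_\e$, with $\theta_j(x)$ the value on the edge $(x,x+\e e_j)$. A $2$-form is a triple $(F_{ij})_{i<j}$, with $F_{ij}(x)$ the value on the plaquette based at $x$ and spanned by $\e e_i,\e e_j$. We set $\langle f,g\rangle_\e=\e^3\sum_xf(x)g(x)$, with a further sum over components for forms. The associated norm is $\|\cdot\|_2$, and $\|\cdot\|_\infty$ is the maximum over sites and components. Define
\[
D_jf(x)=\e^{-1}\big(f(x+\e e_j)-f(x)\big),\qquad
(\mrd_\e f)_j=D_jf,\qquad
(\mrd_\e\theta)_{ij}=D_i\theta_j-D_j\theta_i,
\]
and let $D_j^*$, $\mrd_\e^*$ be the adjoints. Note that $D_j^*$ is a translate of $-D_j$, and that $\|\mrd_\e\theta\|_\infty\le4\e^{-1}\|\theta\|_\infty$. The operator $\Delta_\e=-(\mrd_\e\mrd_\e^*+\mrd_\e^*\mrd_\e)$ acts on each component of a $1$-form as the lattice Laplacian $-\sum_jD_j^*D_j$. We write $P_t=e^{t\Delta_\e}$.

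To treat the lattice and the continuum together, we let $\e=0$ stand for $\T^3$, with $D_j=\partial_j$ and the usual pairing. The operator $P_t$ always means the heat semigroup of the space on which its argument lives. The constants in $\lesssim$ may depend on $T$, on the constants in the hypotheses and on fixed exponents, but never on $\e$.

\subsection{Main theorem}

Let $\xi=(\xi_1,\xi_2,\xi_3)$ consist of independent space-time white noises on $\R\times\T^3$. For an edge $e=(x,x+\e e_j)$, let $B(e)$ be the half-open cube of side $\e$ centered at its midpoint, and set
\[
\xi^\e(t,e)=\e^{-3}\langle\xi_j(t,\cdot),\mathbf 1_{B(e)}\rangle_0,
\qquad W^\e(t)=\int_0^t\xi^\e(s)\,ds,
\qquad W^0(t)=\int_0^t\xi(s)\,ds .
\]
For $\e>0$, $W^\e$ is a standard Brownian motion in the Euclidean space of $1$-forms with inner product $\langle\cdot,\cdot\rangle_\e$.

\begin{assumption}\label{as:h}
The plaquette action $h=h_\e$ is even and $2\pi$-periodic. There are $\rho_0\in(0,\pi)$ and $K<\infty$, independent of $\e$, such that $h$ is $\CC^4$ on $[-\rho_0,\rho_0]$, $h''(0)=1$, and $|h^{(4)}|\le K$ on that interval.
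\end{assumption}

In \cite{CQS}, $h_\e$ is taken from a family with uniform $\CC^6$ bounds on $[-\rho_0,\rho_0]$, a setting which includes the three actions above. Any such choice satisfies Assumption~\ref{as:h}.

The rescaled action is $\mathcal S_\e(\theta)=\e^{-1}\sum_ph(\e^2\mrd_\e\theta(p))$, where $p$ runs over positively oriented plaquettes. Fix $\rho\in(0,\rho_0)$. The Langevin dynamics in the DeTurck gauge are
\begin{equation}\label{e:Langevin}
\partial_t\theta^\e=-\nabla\mathcal S_\e(\theta^\e)-\mrd_\e\mrd_\e^*\theta^\e+\xi^\e,
\qquad
t<\tau_\e=\inf\{t\ge0:\e\|\theta^\e(t)\|_\infty\ge\rho/4\},
\end{equation}
with the gradient taken for $\langle\cdot,\cdot\rangle_\e$. The noise is additive and the drift is Lipschitz on $\{\e\|\theta\|_\infty\le\rho/4\}$. So \eqref{e:Langevin} has a unique pathwise solution for any random initial condition, which need not be independent of $\xi$. The distances in the following statement are those of \cite{CQS}; they are defined in Section~\ref{sec:spaces}.

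\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:h} hold, and let
\[
0<\kappa<\tfrac12,\qquad-\tfrac23<\eta<0,\qquad\gamma=(\eta+\tfrac12)\wedge0 .
\]
Let $\theta^\e$ solve \eqref{e:Langevin} and let $\theta$ solve $\partial_t\theta=\Delta\theta+\xi$, with possibly random initial conditions. Assume that, for some deterministic $M<\infty$,
\[
\sup_\e\|\theta^\e(0)\|_{\CC^\eta_\e}+\|\theta(0)\|_{\CC^\eta}\le M\quad\text{almost surely},
\]
and that $\|\theta^\e(0);\theta(0)\|_{\CC^\eta_\e}\to0$ in probability. Then, for all $T,\delta>0$,
\[
\lim_{\e\to0}\P\Big(\tau_\e>T,\ \|\theta^\e;\theta\|_{\CC^{-1/2-\kappa,T}_{\gamma,\e}}\le\delta\Big)=1 .
\]
\end{theorem}

This contains the main theorem of \cite{CQS}, where $\kappa$ is small and $-\frac23+\frac53\kappa<\eta<0$. We assume the hypotheses of Theorem~\ref{thm:main} from now on, and complete its proof at the end of Section~\ref{sec:solution}.

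\section{Derivation of the discrete SPDE}\label{sec:derivation}

Fix $T>0$ and an exponent $a$ with
\begin{equation}\label{e:a}
\max\{\tfrac12,-\eta\}<a<\tfrac23 .
\end{equation}
Put $R=12\e^{-1-a}$ and $L=\log(1/\e)$. We always take $\e$ small, in particular so that $\e^2R<\rho$. Define
\[
g(z)=z-\e^{-2}h'(\e^2z)\quad\text{for }|z|\le R,\qquad g(z)=g(\pm R)\quad\text{for }\pm z>R .
\]
We apply $g$ to $2$-forms plaquette by plaquette.

\begin{lemma}\label{lem:g}
The function $g$ is odd, and for all $z,z'\in\R$,
\begin{equation}\label{e:g}
|g(z)-g(z')|\lesssim\e^{2-2a}|z-z'|,\qquad|g(z)|\lesssim\e^{-1}.
\end{equation}
At any $1$-form $u$ with $\|u\|_\infty\le3\e^{-a}$, the drift of \eqref{e:Langevin} equals $\Delta_\e u+\mrd_\e^*g(\mrd_\e u)$.
\end{lemma}

\begin{proof}
Since $h$ is even, $g$ is odd and $h'''(0)=0$. For $|z|\le R$, Taylor's theorem gives
\[
|g'(z)|=|1-h''(\e^2z)|\le K\e^4R^2\lesssim\e^{2-2a}.
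\]
Hence also $|g|\lesssim\e^{2-2a}R\lesssim\e^{-1}$. If $\|u\|_\infty\le3\e^{-a}$, then $\|\mrd_\e u\|_\infty\le R$, and so
\[
\nabla\mathcal S_\e(u)=\e^{-2}\mrd_\e^*h'(\e^2\mrd_\e u)=\mrd_\e^*\mrd_\e u-\mrd_\e^*g(\mrd_\e u).\qedhere
\]
\end{proof}

For $\e\ge0$, we write the solution of the linear equation as
\[
\Psi^\e(t)=P_t\theta^\e(0)+Z^\e(t),\qquad Z^\e(t)=\int_0^tP_{t-s}\,dW^\e(s),
\]
where $\theta^0(0)=\theta(0)$, so that $\Psi^0=\theta$. For $\e>0$ and a continuous path $X$ of $2$-forms on $[0,T]$, let $V(X)=v$ be the solution of
\begin{equation}\label{e:V}
\partial_tv=\Delta_\e v+\mrd_\e^*g(X+\mrd_\e v),\qquad v(0)=0 .
\end{equation}
This is a finite-dimensional ODE with a globally Lipschitz right-hand side. By uniqueness, $V(-X)=-V(X)$. The process
\begin{equation}\label{e:hat}
\widehat\theta^\e=\Psi^\e+V(\mrd_\e\Psi^\e)
\end{equation}
starts from $\theta^\e(0)$ and solves $\partial_t\widehat\theta^\e=\Delta_\e\widehat\theta^\e+\mrd_\e^*g(\mrd_\e\widehat\theta^\e)+\xi^\e$. By Lemma~\ref{lem:g}, it solves \eqref{e:Langevin} as long as it is bounded by $3\e^{-a}$. Since $3\e^{1-a}<\rho/4$, pathwise uniqueness gives
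\begin{equation}\label{e:agree}
\sup_{t\le T}\|\widehat\theta^\e(t)\|_\infty\le3\e^{-a}
\quad\Longrightarrow\quad
\tau_\e>T\ \text{ and }\ \theta^\e=\widehat\theta^\e\text{ on }[0,T].
\end{equation}

\section{Discrete function spaces}\label{sec:spaces}

As in \cite{CQS}, we regard the $j$-th component of a $1$-form as a function on the midpoints of the edges in direction $j$. These midpoints form a translate $\Lambda_\e$ of $\T^3_\e$. (The proofs are unchanged if base points are used instead.) We set $\Lambda_0=\T^3$. For forms, each norm or distance below is the maximum over components.

A \emph{test function} is a smooth $\varphi\colon\R^3\to\R$ with $\|\varphi\|_{\CC^1}\le1$, supported in the ball of radius $\frac14$ about the origin. Write $\varphi^\lambda_x=\lambda^{-3}\varphi((\cdot-x)/\lambda)$. Let $\beta\in(-1,0)$ and $\gamma\le0$. For $f^\e$ on $\Lambda_\e$ and a distribution $f$ on $\T^3$, depending also on time in the second line, define
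\begin{align*}
\|f^\e;f\|_{\CC^\beta_\e}&=\sup_\varphi\sup_{x\in\Lambda_\e}\sup_{\lambda\in[\e,1]}\lambda^{-\beta}\big|\langle f^\e,\varphi^\lambda_x\rangle_\e-\langle f,\varphi^\lambda_x\rangle_0\big|,\\
\|f^\e;f\|_{\CC^{\beta,T}_{\gamma,\e}}&=\sup_{0<t\le T}(t\wedge1)^{-\gamma/2}\|f^\e(t);f(t)\|_{\CC^\beta_\e}.
\end{align*}
Norms are distances to zero. For $\e=0$ and $\lambda\in(0,1]$, the same formula gives the usual norm of $\CC^\beta=\CC^\beta_0$.

The functions $\chi_k(x)=e^{2\pi ik\cdot x}$, with $k\in\Z^3_\e=\Z^3\cap(-\frac1{2\e},\frac1{2\e}]^3$ and $\Z^3_0=\Z^3$, form an orthonormal basis of $L^2(\Lambda_\e)$. They satisfy $\Delta_\e\chi_k=-\mu^\e_k\chi_k$, where
\[
\mu_k^\e=4\e^{-2}\sum_j\sin^2(\pi\e k_j)\ge16|k|^2,\qquad\mu^0_k=4\pi^2|k|^2=\lim_{\e\to0}\mu_k^\e .
\]
As $\e|k|\le1$ on $\Z^3_\e$, we have $e^{-s\mu_k^\e}\lesssim e^{-(s+\e^2)|k|^2}$ there. So, for $q>-3$ and $s\ge0$ in a bounded interval,
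\begin{equation}\label{e:sum}
\sum_{k\in\Z^3_\e}(1+|k|)^qe^{-s\mu^\e_k}\lesssim(s+\e^2)^{-(3+q)/2}.
\end{equation}

The next two lemmas are standard. We prove them so that uniformity in $\e$ is visible.

\begin{lemma}\label{lem:heat}
For $\e\ge0$ and $t>0$, the operator $P_t$ is a contraction for $\|\cdot\|_\infty$, and
\[
\|D_jP_tf\|_\infty\lesssim(t+\e^2)^{-1/2}\|f\|_\infty .
\]
The same bound holds for $D_j^*$. For $t\le T$, also $\|P_tf\|_\infty\lesssim(t+\e^2)^{-3/4}\|f\|_2$.
\end{lemma}

\begin{proof}
For $\e>0$, we have $P_tf(x)=\E f(x+S)$ with $S=\e\sum_j(N_j-N_j')e_j$, where the $N_j,N_j'$ are independent Poisson variables of mean $n=t/\e^2$. The Stein--Chen identity $\E u(N_j+1)=\E[N_ju(N_j)]/n$ gives
\[
|D_jP_tf(x)|=\e^{-1}\big|\E[(N_j/n-1)f(x+S)]\big|\le\e^{-1}n^{-1/2}\|f\|_\infty=t^{-1/2}\|f\|_\infty .
\]
The left-hand side is also at most $2\e^{-1}\|f\|_\infty$. For $\e=0$, differentiate the Gaussian kernel. The last bound follows from Cauchy--Schwarz in the basis $(\chi_k)$ and \eqref{e:sum} with $q=0$.
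\end{proof}

Parts (ii) and (iii) of the next lemma are a form of the heat semigroup description of negative H\"older norms \cite[Chapter~2]{BCD}. Absorption arguments like the one for (ii) appear, for example, in \cite{OW}.

\begin{lemma}\label{lem:holder}
Let $\beta\in(-1,0)$. The following hold uniformly in $\e\ge0$ and $t,\sigma>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|f\|_{\CC^\beta_\e}\lesssim\|f\|_\infty$, and $\|f\|_\infty\lesssim\e^\beta\|f\|_{\CC^\beta_\e}$ if $\e>0$.
\item $\|P_tf\|_\infty\lesssim(t\wedge1)^{\beta/2}\|f\|_{\CC^\beta_\e}$.
\item $\|f-P_\sigma f\|_{\CC^\beta_\e}\lesssim\int_0^\sigma s^{-1-\beta/2}\|P_{s/2}f\|_\infty\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\ge\e$, the $L^1(\Lambda_\e)$ norms of $\varphi^\lambda_x$ and $D_j\varphi^\lambda_x$ are $O(1)$ and $O(\lambda^{-1})$ respectively. The first of these bounds and the identity $\langle f,\varphi^\e_x\rangle_\e=\varphi(0)f(x)$ give (i).

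For (ii), fix a test function $\varphi\ge0$ with $\varphi(0)>0$. For $\lambda\in(0,1]$, consider the average $S_\lambda f(x)=\langle f,\varphi^\lambda_x\rangle_\e/\langle1,\varphi^\lambda_x\rangle_\e$. It commutes with $P_t$, and
\[
\|S_\lambda f\|_\infty\lesssim\lambda^\beta\|f\|_{\CC^\beta_\e},\qquad\|f-S_\lambda f\|_\infty\lesssim\lambda\max_j\|D_jf\|_\infty .
\]
Indeed, for $\lambda\ge\e$ the denominator is bounded below, while for $\lambda<\e$ the operator $S_\lambda$ is the identity and (i) applies. Take $t\le1$ and $\lambda=c\sqrt t$ with $c\le1$. By Lemma~\ref{lem:heat},
\[
\|P_tf\|_\infty\le\|P_tS_\lambda f\|_\infty+\|(1-S_\lambda)P_tf\|_\infty\lesssim c^\beta t^{\beta/2}\|f\|_{\CC^\beta_\e}+c\|P_{t/2}f\|_\infty .
\]
Thus $A=\sup_{t\le1}t^{-\beta/2}\|P_tf\|_\infty$ satisfies $A\lesssim c^\beta\|f\|_{\CC^\beta_\e}+cA$. If $f$ is bounded, then $A$ is finite, and a small fixed $c$ gives (ii) for $t\le1$. Contractivity covers $t>1$. For a distribution $f$, apply this to the smooth function $P_{t/2}f$, whose $\CC^\beta$ norm is at most that of $f$ by translation invariance.

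For (iii), write $f-P_\sigma f=-\int_0^\sigma\Delta_\e P_sf\,ds$. Use Lemma~\ref{lem:heat} twice, or use it once and move the other derivative onto the test function. This gives
\[
|\langle\Delta_\e P_sf,\varphi^\lambda_x\rangle_\e|\lesssim\min\{s^{-1},s^{-1/2}\lambda^{-1}\}\|P_{s/2}f\|_\infty\le\lambda^\beta s^{-1-\beta/2}\|P_{s/2}f\|_\infty .\qedhere
\]
\end{proof}

\section{Solution theory}\label{sec:solution}

For a path $X$ of lattice forms, set
\[
\tn X=\Big(\int_0^T\|X(t)\|_\infty^2\,dt\Big)^{1/2}.
\]
We will use that $\int_0^T(t+\e^2)^{-1}dt\lesssim L$.

\subsection{The deterministic estimate}

\begin{lemma}\label{lem:Lip}
For small $\e>0$ and all continuous paths of $2$-forms $X,X'$,
\[
\sup_{t\le T}\|V(X)(t)-V(X')(t)\|_\infty\lesssim\e^{2-2a}\sqrt L\,\tn{X-X'} .
\]
\end{lemma}

\begin{proof}
Let $v=V(X)$, $v'=V(X')$ and $G=g(X+\mrd_\e v)-g(X'+\mrd_\e v')$. Then
\[
(v-v')(t)=\int_0^tP_{t-s}\mrd_\e^*G(s)\,ds .
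\]
By Lemma~\ref{lem:heat}, the operators $P_t\mrd_\e^*$ and $\mrd_\e P_t\mrd_\e^*=(\mrd_\e P_{t/2})(P_{t/2}\mrd_\e^*)$ have $L^\infty$ operator norms $O((t+\e^2)^{-1/2})$ and $O((t+\e^2)^{-1})$. The Cauchy--Schwarz inequality and Young's convolution inequality in time therefore give, respectively,
\[
\sup_{t\le T}\|(v-v')(t)\|_\infty\lesssim\sqrt L\,\tn G,\qquad\tn{\mrd_\e(v-v')}\lesssim L\,\tn G .
\]
The second bound and \eqref{e:g} yield $\tn G\lesssim\e^{2-2a}\big(\tn{X-X'}+L\,\tn G\big)$. Since $\e^{2-2a}L\to0$, we can absorb the last term, and so $\tn G\lesssim\e^{2-2a}\tn{X-X'}$. Insert this in the first bound.
\end{proof}

\subsection{Stochastic estimates}

We use the Gaussian concentration inequality \cite[Theorem~5.6]{BLM} in the following form. Let $W$ be a standard Brownian motion on $[0,T]$ in a finite-dimensional Euclidean space. Let $F$ be a bounded continuous function on path space such that $|F(w+\int_0^\cdot u)-F(w)|\le\ell\|u\|_{L^2([0,T])}$ for all $w$ and $u$. Then, for $r>0$,
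\begin{equation}\label{e:conc}
\P\big(|F(W)-\E F(W)|>r\big)\le2e^{-r^2/(2\ell^2)} .
\end{equation}
The cited theorem is this bound for $\ell$-Lipschitz functions of a standard Gaussian vector. It gives \eqref{e:conc} on approximating $W$ by its piecewise linear interpolations.

\begin{lemma}\label{lem:conc}
With probability tending to $1$ as $\e\to0$,
\[
\sup_{t\le T}\|V(\mrd_\e Z^\e)(t)\|_\infty\le\e^{2-3a}.
\]
\end{lemma}

\begin{proof}
Let $v=V(\mrd_\e Z^\e)$. The mild form of \eqref{e:V} and $|g|\lesssim\e^{-1}$ show that $\|V(X)(t)\|_\infty\lesssim\e^{-1}$ for every $X$. The equation itself then gives the deterministic bound $\|\partial_tv\|_\infty\lesssim\e^{-3}$.

Integration by parts gives $Z^\e=Z[W^\e]$ for the continuous linear map
\[
Z[w](t)=w(t)+\int_0^t\Delta_\e P_{t-s}w(s)\,ds .
\]
Fix a time $t$ and an edge $e$, and set $F(w)=V(\mrd_\e Z[w])(t,e)$. The function $F$ is bounded, continuous and odd. Hence $v(t,e)=F(W^\e)$ has mean zero.

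Adding $\int_0^\cdot u$ to $w$ adds the path $U(s)=\int_0^sP_{s-s'}u(s')\,ds'$ to $Z[w]$. By Lemma~\ref{lem:heat}, $\|\mrd_\e P_sf\|_\infty\lesssim(s+\e^2)^{-5/4}\|f\|_2$, and this factor has time integral $O(\e^{-1/2})$. Young's inequality gives
\[
\tn{\mrd_\e U}\lesssim\e^{-1/2}\Big(\int_0^T\|u(s)\|_2^2\,ds\Big)^{1/2}.
\]
By Lemma~\ref{lem:Lip}, we may therefore apply \eqref{e:conc} with $\ell\lesssim\e^{3/2-2a}\sqrt L$. For some $c>0$ independent of $\e$, $t$ and $e$, we get
\[
\P\big(|v(t,e)|>\tfrac12\e^{2-3a}\big)\le2\exp(-c\,\e^{1-2a}/L).
\]
As $a>\frac12$, this decays faster than any power of $\e$. Take a union bound over the $O(\e^{-7})$ pairs $(t,e)$ with $t\in\e^4\Z\cap[0,T]$. Between consecutive such times, $v$ changes by $O(\e)=o(\e^{2-3a})$.
\end{proof}

We also need a bound on the Gaussian field $Z^\e$ itself.

\begin{lemma}\label{lem:Z}
Let $b\in(\frac12,1)$. Uniformly in $\e\ge0$ and $s\in[0,1]$ with $s+\e>0$,
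\[
\E\sup_{t\le T}\|P_sZ^\e(t)\|_\infty\lesssim(s+\e^2)^{-b/2}.
\]
\end{lemma}

\begin{proof}
Fix a component. Its Fourier coefficients are
\[
z_k(t)=\int_0^te^{-(t-r)\mu^\e_k}\,dB^\e_k(r),\qquad B^\e_k(t)=\langle W^\e(t),\chi_{-k}\rangle_\e,\qquad k\in\Z^3_\e .
\]
By It\^o's isometry, different modes are orthogonal in $L^2(\P)$, and
\[
\E|z_k(t)|^2\lesssim(1+|k|)^{-2},\qquad\E|z_k(t)-z_k(t')|^2\le2|t-t'| .
\]
The Gaussian field $Y(t,x)=\sum_ke^{-s\mu^\e_k}z_k(t)\chi_k(x)$ extends $P_sZ^\e$ to $[0,T]\times\T^3$. Let $y,y'$ be points of this set and let $\nu=b-\frac12$. By \eqref{e:sum} with $q=2\nu-2$,
\[
\E|Y(y)-Y(y')|^2\lesssim\sum_{k\in\Z^3_\e}e^{-s\mu^\e_k}\min\{(1+|k|)^{-2},|y-y'|\}\lesssim(s+\e^2)^{-b}|y-y'|^\nu .
\]
Gaussian moments of all orders are comparable and $Y(0,\cdot)=0$. The claim thus follows from Kolmogorov's continuity criterion applied to $(s+\e^2)^{b/2}Y$.
\end{proof}

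\subsection{A priori bound on the remainder}

\begin{proposition}\label{prop:remainder}
There is a constant $C$ such that, with probability tending to $1$ as $\e\to0$,
\[
\tau_\e>T\qquad\text{and}\qquad\sup_{t\le T}\|\theta^\e(t)-\Psi^\e(t)\|_\infty\le C\e^{2-3a}\log(1/\e).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:holder}(i), $\|\theta^\e(0)\|_\infty\lesssim M\e^\eta$. Since $a>-\eta$, we have $\|\theta^\e(0)\|_\infty\le\e^{-a}$ almost surely for small $\e$. Lemma~\ref{lem:heat} then gives
\[
\tn{\mrd_\e\Psi^\e-\mrd_\e Z^\e}=\tn{\mrd_\e P_\cdot\theta^\e(0)}\lesssim\e^{-a}\sqrt L .
\]
By Lemma~\ref{lem:Lip}, the paths $V(\mrd_\e\Psi^\e)$ and $V(\mrd_\e Z^\e)$ differ by $O(\e^{2-3a}L)$ in supremum norm. This comparison is pathwise, so it does not matter how $\theta^\e(0)$ depends on the noise. With Lemma~\ref{lem:conc}, we find that
\[
\sup_{t\le T}\|V(\mrd_\e\Psi^\e)(t)\|_\infty\le C\e^{2-3a}L
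\]
with probability tending to $1$. The right-hand side tends to zero because $a<\frac23$.

By Lemma~\ref{lem:Z} with $s=0$ and $b\in(\frac12,a)$, and Markov's inequality, $\sup_{t\le T}\|Z^\e(t)\|_\infty\le\e^{-a}$ with probability tending to $1$. On the intersection of these two events, each of the three terms in
\[
\widehat\theta^\e(t)=P_t\theta^\e(0)+Z^\e(t)+V(\mrd_\e\Psi^\e)(t)
\]
is bounded by $\e^{-a}$ for small $\e$. Now apply \eqref{e:agree} and \eqref{e:hat}.
\end{proof}

\begin{remark}
For $\eta\ge-\frac12$, we may take $a$ arbitrarily close to $\frac12$. The nonlinear and linear lattice dynamics then differ in supremum norm by $O(\e^{1/2-\delta})$ with high probability, for every $\delta>0$.
\end{remark}

\subsection{Convergence of the linear equation}

\begin{proposition}\label{prop:linear}
Let $\alpha=-\frac12-\kappa$. Then $\E\|\Psi^\e;\Psi^0\|_{\CC^{\alpha,T}_{\gamma,\e}}\to0$ as $\e\to0$.
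\end{proposition}

\begin{proof}
We work with one component. We show that smoothing by $P_\sigma$ causes an error that is small uniformly in $\e$, and that the smoothed fields converge mode by mode.

\emph{Step 1: the smoothing error.}
Fix $b\in(\frac12,-\alpha)$. Since $\gamma\le0$ and $\eta-\gamma\ge-\frac12$, Lemma~\ref{lem:holder}(ii) gives, for $s\in(0,1]$,
\[
(t\wedge1)^{-\gamma/2}\|P_{t+s}\theta^\e(0)\|_\infty\lesssim\big((t+s)\wedge1\big)^{(\eta-\gamma)/2}\le s^{-1/4}.
\]
Together with Lemma~\ref{lem:Z}, this yields $\E\sup_{t\le T}(t\wedge1)^{-\gamma/2}\|P_s\Psi^\e(t)\|_\infty\lesssim s^{-b/2}$. By Lemma~\ref{lem:holder}(iii), uniformly in $\e\ge0$ and $\sigma\in(0,1]$,
\begin{equation}\label{e:high}
\E\|\Psi^\e-P_\sigma\Psi^\e\|_{\CC^{\alpha,T}_{\gamma,\e}}\lesssim\int_0^\sigma s^{-1-(\alpha+b)/2}\,ds\lesssim\sigma^{(-\alpha-b)/2}.
\end{equation}

\emph{Step 2: a single mode.}
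Let $c^\e_k(t)=\langle\Psi^\e(t),\chi_{-k}\rangle_\e$ for $k\in\Z^3_\e$, and $c^\e_k=0$ for other $k$. We claim that
\begin{equation}\label{e:mode}
\E\sup_{t\le T}|c^\e_k(t)|\lesssim1+|k|,\qquad\lim_{\e\to0}\E\sup_{t\le T}|c^\e_k(t)-c^0_k(t)|=0 .
\end{equation}
For $k\in\Z^3_\e$, integration by parts gives
\begin{equation}\label{e:OU}
c^\e_k(t)=e^{-t\mu^\e_k}c^\e_k(0)+B^\e_k(t)-\int_0^t\mu^\e_ke^{-(t-r)\mu^\e_k}B^\e_k(r)\,dr .
\end{equation}
Take a smooth partition of unity subordinate to a finite cover of $\T^3$ by balls of radius $\frac18$. For $\e\le\frac18$, it expresses $\chi_{-k}$ as a linear combination of boundedly many functions $\varphi^1_x$, with $x\in\Lambda_\e$ and coefficients $O(1+|k|)$. Therefore
\[
|c^\e_k(0)|\lesssim(1+|k|)M,\qquad|c^\e_k(0)-c^0_k(0)|\lesssim(1+|k|)\|\theta^\e(0);\theta(0)\|_{\CC^\eta_\e}.
\]
The last expression tends to zero in $L^1(\P)$ by bounded convergence.

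By the definition of $\xi^\e$, we have $B^\e_k(t)=\langle W^0(t),\chi^\e_{-k}\rangle_0$. Here $\chi^\e_{-k}$ is the step function whose value on each cube $B(e)$ is that of $\chi_{-k}$ at the corresponding site. Doob's inequality gives
\[
\E\sup_{t\le T}|B^\e_k(t)|^2\le4T,\qquad\E\sup_{t\le T}|B^\e_k(t)-B^0_k(t)|^2\le4T\|\chi^\e_{-k}-\chi_{-k}\|^2_{L^2(\T^3)}\to0 .
\]
The kernel in \eqref{e:OU} has integral at most $1$, and $\mu^\e_k\to\mu^0_k$. This proves \eqref{e:mode}.

\emph{Step 3: the smoothed fields.}
For $\lambda\ge\e$, the Riemann sum error $|\langle\chi_k,\varphi^\lambda_x\rangle_\e-\langle\chi_k,\varphi^\lambda_x\rangle_0|$ is $O((1+|k|)\e/\lambda)$. Since $\alpha>-1$, it follows that $\|\chi_k;\chi_k\|_{\CC^\alpha_\e}\lesssim(1+|k|)\e^{-\alpha}$. Expanding in Fourier series and using Lemma~\ref{lem:holder}(i), we obtain
\[
\|P_\sigma\Psi^\e(t);P_\sigma\Psi^0(t)\|_{\CC^\alpha_\e}
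\lesssim\sum_{k\in\Z^3}\Big(\big|e^{-\sigma\mu^\e_k}c^\e_k(t)-e^{-\sigma\mu^0_k}c^0_k(t)\big|+\e^{-\alpha}(1+|k|)e^{-\sigma\mu^0_k}|c^0_k(t)|\Big).
\]
By \eqref{e:mode}, the expected supremum over $t\le T$ of the $k$-th term tends to zero and is $O((1+|k|)^2e^{-16\sigma|k|^2})$. By dominated convergence, $\E\|P_\sigma\Psi^\e;P_\sigma\Psi^0\|_{\CC^{\alpha,T}_{\gamma,\e}}\to0$ for fixed $\sigma$.

Combine this with \eqref{e:high}, used on the lattice and in the continuum. The triangle inequality gives
\[
\limsup_{\e\to0}\E\|\Psi^\e;\Psi^0\|_{\CC^{\alpha,T}_{\gamma,\e}}\lesssim\sigma^{(-\alpha-b)/2},
\]
and we let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\Psi^0=\theta$ and $\gamma\le0$. On the event $\{\tau_\e>T\}$, Lemma~\ref{lem:holder}(i) gives
\[
\|\theta^\e;\theta\|_{\CC^{-1/2-\kappa,T}_{\gamma,\e}}\lesssim\sup_{t\le T}\|\theta^\e(t)-\Psi^\e(t)\|_\infty+\|\Psi^\e;\Psi^0\|_{\CC^{-1/2-\kappa,T}_{\gamma,\e}} .
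\]
By Proposition~\ref{prop:remainder}, with probability tending to $1$ this event holds and the first term is $O(\e^{2-3a}L)=o(1)$. The second term tends to zero in probability by Proposition~\ref{prop:linear}.
\end{proof}

\end{document}
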